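\documentclass[a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Fractional mean curvature flow]{A short proof of local well-posedness for the fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Julin and La Manna that the fractional mean curvature flow and its volume preserving version have a unique classical solution for a short time, when the initial set is bounded and of class $C^{1,1}$. The proof also shows that the solution is real analytic for positive times.
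\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$. The fractional mean curvature of a set $E\subset\R^{n+1}$ at $x\in\pa E$ is
\begin{equation}\label{def H}
H^s_E(x)=\mathrm{p.v.}\int_{\R^{n+1}}\frac{\mathbf 1_{E^c}(y)-\mathbf 1_E(y)}{|y-x|^{n+1+s}}\,dy .
\end{equation}
We consider bounded sets $E_t$ whose outer normal velocity is
\begin{equation}\label{flow}
V_t=-H^s_{E_t}+\kappa\,\bar H^s_{E_t}\qquad\text{on }\pa E_t,\qquad \kappa\in\{0,1\},
\end{equation}
where $\bar H^s_{E_t}$ is the average of $H^s_{E_t}$ over $\pa E_t$. The choice $\kappa=0$ gives the fractional mean curvature flow, and $\kappa=1$ gives the volume preserving flow.

Both are gradient flows of the fractional perimeter studied in \cite{CRS}. For $\kappa=0$, global weak solutions were constructed in \cite{Imb,CS,CMP}. Neckpinches can occur \cite{CSV}, so a classical theory has to be local in time. Such a theory was established for bounded sets by Julin and La Manna \cite{JL}, who later used it to study convex sets \cite{JL2}. Local well-posedness has since been proved for entire and periodic graphs \cite{AFW,MW,CHN} and with capillary boundary conditions \cite{FZ}, and the flow near a sphere is analysed in \cite{CN}. For a general compact hypersurface the only proof we know is that of \cite{JL}. Our purpose is to give a simpler one.

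\begin{mtheorem}
Let $E_0\subset\R^{n+1}$ be a bounded open set with $C^{1,1}$ boundary, and let $\alpha\in(0,1)$. There are $T\in(0,1)$ and $\eps>0$ with the following property. If $E=E_0$, or more generally if the $C^{1+s+\alpha}$-distance from $E$ to $E_0$ is less than $\eps$, then for each $\kappa\in\{0,1\}$ the flow \eqref{flow} has exactly one classical solution $(E_t)_{t\in(0,T]}$ starting from $E$. For $t>0$ the hypersurfaces $\pa E_t$ are $C^\infty$, and in fact real analytic jointly in space and time.
\end{mtheorem}

A quantitative version is Theorem \ref{main num}. Analyticity is not part of the statement in \cite{JL}. Uniqueness is proved here among all classical solutions, with no bound assumed as $t\to0$.

As in \cite{JL}, we solve for a height function by a Schauder estimate and a fixed point argument. Most of the work in \cite{JL} goes into expanding the curvature and estimating the remainders, their linearizations and their derivatives of all orders. Three observations make this unnecessary.

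First, we write the curvature as an absolutely convergent boundary integral. This formula was used to prove smoothness of the curvature operator between H\"older spaces in \cite{CFW}, and then in \cite{MW,CN}. It makes sense for \emph{complex} parametrizations, so one elementary H\"older bound and Cauchy's inequality give every nonlinear estimate. Even the contraction property comes from Cauchy's inequality, as in the Earle--Hamilton theorem \cite{EH}.

Second, the sets $E_{\lambda t}+ta$ solve an equation that depends holomorphically on $(a,\lambda)$, and regularity in these parameters is regularity of the flow. This is Angenent's parameter trick \cite{Ang}; see \cite{EP,KL,SS} for geometric versions. We apply it with the translations of the ambient space, so it asks for no smoothness of the reference surface. We can therefore linearize at $\pa E_0$ itself, and we never differentiate the equation in space.

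Third, the fractional heat semigroup of $\R^{n+1}$, applied to data extended constantly along the normals, is a parametrix in the sense of Levi for the linearized equation. By interpolation, its error has to be computed only pointwise. This replaces the localization and freezing of coefficients in \cite{JL,MW}.

Section 2 collects the standard facts that we use; no result on the flow and no Schauder theory is quoted. We write down the equation in Section 3, study the curvature operator in Section 4, and prove the theorem in Section 5. The linear estimate is proved in the Appendix.

\section{Preliminaries}

We use the definition of \cite{JL}. A solution $(E_t)_{t\in(0,T]}$ of \eqref{flow} is a \emph{classical solution starting from $E$} if $E_t=\Psi(G,t)$ and $E=\Psi(G,0)$, where $G$ is a smooth bounded open set, $\Psi$ is continuous on $\R^{n+1}\times[0,T]$ and smooth for $t>0$, and each $\Psi(\cdot,t)$ is a $C^{1+s}$-diffeomorphism of $\R^{n+1}$, a smooth one if $t>0$. By continuity, $E'\Subset E\Subset E''$ implies $E'\Subset E_t\Subset E''$ for small $t$, when $E'$ and $E''$ are open. In particular $|E_t|\to|E|$ as $t\to0$, so $|E_t|=|E|$ for all $t$ if $\kappa=1$.

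We put $\sigma=1+s$. Decreasing $\alpha$ only strengthens the Main Theorem, so we assume $\alpha<1-s$.

\subsection{Geometric preliminaries}

Let $\Sigma=\pa E_0$ and let $\nu$ be its outer normal, which is Lipschitz. On $\Sigma$ we write $\nabla$ for the tangential differential and $dy$ for the surface measure. Nearby points $x,y\in\Sigma$ are joined in $\Sigma$ by a curve of length at most $2|x-y|$. For $0\le\gamma<2$ we denote the norm of $C^\gamma(\Sigma)$ by $\|\cdot\|_\gamma$, and we allow complex values. We use the interpolation inequality
\[
\|v\|_{(1-\theta)\gamma_0+\theta\gamma_1}\le C\|v\|_{\gamma_0}^{1-\theta}\|v\|_{\gamma_1}^{\theta},\qquad 0<\theta<1,
\]
on $\Sigma$ and on $\R^{n+1}$. Let $\B^\gamma_T$ be the Banach space of continuous functions on $\Sigma\times[0,T]$ with
\[
\|u\|_{\gamma,T}=\sup_{0\le t\le T}\|u(t)\|_\gamma<\infty .
\]
By interpolation, its elements are continuous in $t$ with values in $C^{\gamma'}(\Sigma)$ for each $\gamma'<\gamma$. Constants $C$ never depend on $T\le 1$.

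Mollify the signed distance function of $E_0$. The sets where the result is negative are smooth, converge to $E_0$ in $C^1$, and satisfy a uniform two-sided ball condition. We may thus fix a smooth set $G$ and $\rho>0$ such that the signed distance $d_G$ is smooth on $\{|d_G|<4\rho\}$ and
\[
\Sigma=\{y+h_0(y)\nu_G(y):y\in\pa G\},\qquad h_0\in C^{1,1}(\pa G),\quad |h_0|<\rho .
\]
As in \cite{JL}, the distance between two sets is measured by the difference of their height functions over $\pa G$.

The unit field $\eta=Dd_G$ is smooth near $\Sigma$, and $\eta\cdot\nu>0$ on $\Sigma$. The map $(x,r)\mapsto x+r\eta(x)$ is a $C^{1,1}$-diffeomorphism of $\Sigma\times(-\rho,\rho)$ onto a neighbourhood of $\Sigma$. We call its inverse $(p,q)$ and its Jacobian $J$, so that $J(x,0)=\eta\cdot\nu(x)$. For a function $u$ on $\Sigma$ we set
\[
X_u(x)=x+u(x)\eta(x).
\]
If $u$ is real and $|u|<\rho$, then $X_u(\Sigma)$ bounds a set $E[u]$, whose height function over $\pa G$ is
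\begin{equation}\label{height}
h(y)=h_0(y)+u\big(y+h_0(y)\nu_G(y)\big).
\end{equation}
Hence the sets in the Main Theorem are the sets $E[u_0]$ with $\|u_0\|_{\sigma+\alpha}$ small.

\begin{lemma}\label{regraph}
Let $u$ be real with $\|u\|_{\sigma+\alpha}\le\rho/2$, and let $Y:\Sigma\to\R^{n+1}$. If $\|Y-X_u\|_{\sigma+\alpha}$ is small, then $Y(\Sigma)=X_v(\Sigma)$ with $v=(q\circ Y)\circ(p\circ Y)^{-1}$. Moreover $\|v\|_{\sigma+\alpha}\le\|u\|_{\sigma+\alpha}+o(1)$ as $\|Y-X_u\|_{\sigma+\alpha}\to0$, uniformly in $u$.
\end{lemma}

\begin{proof}
The difference $Dq\circ Y-Dq\circ X_u$ tends to zero uniformly and has bounded Lipschitz norm, so it tends to zero in $C^{s+\alpha}$. The same holds for $p$. Hence $q\circ Y-u\to0$ and $p\circ Y\to\id$ in $C^{\sigma+\alpha}$. Then $p\circ Y$ is a diffeomorphism of $\Sigma$ whose inverse tends to $\id$ in $C^{\sigma+\alpha}$, and the chain rule gives the claim.
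\end{proof}

\subsection{Holomorphic maps}\label{sec holo}

A map between complex Banach spaces, defined on an open set, is holomorphic if it is locally bounded and holomorphic along complex lines; see \cite{Muj}. Such maps satisfy Cauchy's inequalities, and their uniform limits are holomorphic. When the target is $C^\gamma(\Sigma)$ or $\B^\gamma_T$ with $0<\gamma<1$, it suffices to check holomorphy along lines after evaluating at each point. Indeed, Cauchy's formula, applied pointwise, then bounds the Taylor coefficients in the norm of the target.

\subsection{Fractional Laplacian}

For $U\in C^2_b(\R^{n+1})$ and $x\in\Sigma$ we set
\[
L_xU=\int_{T_x\Sigma}\frac{U(x+z)+U(x-z)-2U(x)}{|z|^{n+\sigma}}\,dz .
\]
This is the fractional Laplacian of the tangent plane, evaluated at $x$. Its symbol is $-c|\xi|^\sigma$ with $c=c(n,s)>0$. Let $P_t$ be the semigroup on $\R^{n+1}$ with symbol $e^{-ct|\xi|^\sigma}$. Its kernel $k_t(z)=t^{-(n+1)/\sigma}k_1(t^{-1/\sigma}z)$ has integral one, and
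\[
|D^jk_1(z)|\le C_j(1+|z|)^{-n-1-\sigma-j}.
\]
For $j=0$ this is \cite{BG}. The other cases follow because the gradient of the kernel in dimension $d$ is a constant times $z$ times the radial profile of the kernel in dimension $d+2$.

Let $g$ be bounded and continuous, and let $0<\beta,\gamma<1$. The derivatives of $k_t$ have mean zero, so scaling gives
\begin{equation}\label{smoothing}
\|\pa_t^iD^jP_tg\|_{L^\infty}\le Ct^{\frac{\beta-j}{\sigma}-i}\|g\|_{C^\beta},\qquad i+j\ge1 .
\end{equation}
We also need the following pointwise fact. If $z'$ denotes the projection of $z\in\R^{n+1}$ on $T_x\Sigma$, then
\begin{equation}\label{tangential}
|g(x+z)-g(x+z')|\le|z|^\gamma\ \text{ for all }z
\quad\Longrightarrow\quad
|\pa_tP_tg(x)-L_xP_tg|\le Ct^{\frac\gamma\sigma-1}.
\end{equation}
To see this, note that the last expression vanishes for the function $x+z\mapsto g(x+z')$, because integrating $k_t$ in the normal direction gives the $n$-dimensional kernel. After subtracting this function and rescaling, we may assume $|g(x+z)|\le|z|^\gamma$ and $t=1$. Then $P_tg$, $D^2P_tg$ and $\pa_tP_tg$ are all bounded at $x+z$ by $C(1+|z|)^\gamma$, and \eqref{tangential} follows since $\gamma<\sigma<2$.

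\section{Parametrization of the flow}

Let $0<\beta<1-s$. The field $(y-x)|y-x|^{-n-\sigma}$ has divergence $-s|y-x|^{-n-\sigma}$. For a bounded set of class $C^{\sigma+\beta}$, the divergence theorem therefore turns \eqref{def H} into the well-known formula
\begin{equation}\label{boundary}
H^s_E(x)=\frac2s\int_{\pa E}\frac{(y-x)\cdot\nu_E(y)}{|y-x|^{n+\sigma}}\,d\mathcal H^n(y).
\end{equation}

We extend the dot product bilinearly to $\C^{n+1}$ and put $\la\zeta\ra=(\zeta\cdot\zeta)^{1/2}$, with the principal branch. Let $X\in C^{\sigma+\beta}(\Sigma;\C^{n+1})$ satisfy $\|X-\id\|_1<\delta_0$. We fix $\delta_0$ so small that
\begin{equation}\label{chord}
\big|(X(y)-X(x))\cdot(X(y)-X(x))-|y-x|^2\big|\le\tfrac12|y-x|^2\qquad\text{for all }x,y\in\Sigma .
\end{equation}
Let $N_X=\operatorname{cof}(\nabla X)\,\nu$. This is the cross product of the derivatives of $X$ along an oriented orthonormal tangent frame, so
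\begin{equation}\label{orth}
(\nabla X)^TN_X=0 .
\end{equation}
We define
\begin{equation}\label{HX}
H[X](x)=\frac2s\int_\Sigma\frac{(X(y)-X(x))\cdot N_X(y)}{\la X(y)-X(x)\ra^{n+\sigma}}\,dy .
\end{equation}
If $X$ is real, then it is an embedding with tangential Jacobian $\la N_X\ra$ and outer normal $N_X/\la N_X\ra$. By \eqref{boundary}, $H[X](x)$ is then the fractional mean curvature of the enclosed set at $X(x)$.

For complex $u\in C^{\sigma+\beta}(\Sigma)$ with $\|u\|_1<\delta_1$, where $\delta_1$ is small and fixed, we write $N=N_{X_u}$ and set
\[
\nu_u=\frac{N}{\la N\ra},\qquad w_u=\frac1{\eta\cdot\nu_u},\qquad F(u)=-w_uH[X_u],\qquad
\mu(u)=\frac{\int_\Sigma H[X_u]\la N\ra\,dy}{\int_\Sigma\la N\ra\,dy}.
\]
For real $u=u(x,t)$ the normal velocity of $E[u(t)]$ is $\pa_tu/w_u$. This gives the following statement.

\begin{proposition}\label{prop eq}
Let $a\in\R^{n+1}$ and $\lambda>0$. Let $u\in\B_T^{\sigma+\alpha}$ be real, with $\|u\|_{1,T}<\delta_1$ and $\pa_tu$ continuous. The sets $E_t=E[u(t)]$ move with normal velocity $\lambda(-H^s_{E_t}+\kappa\bar H^s_{E_t})+a\cdot\nu_{E_t}$ if and only if
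\begin{equation}\label{eq}
\pa_tu=\lambda F(u)+w_u\big(\lambda\kappa\,\mu(u)+a\cdot\nu_u\big).
\end{equation}
\end{proposition}

The flow \eqref{flow} is the case $(a,\lambda)=(0,1)$. If $E_t$ solves \eqref{flow}, then $E_{\lambda t}+ta$ moves by the law in the proposition.

\section{Regularity estimates for the nonlocal operators}

The next lemma is the only nonlinear estimate that we need.

\begin{lemma}\label{holo}
Let $0<\beta<1-s$. The map $X\mapsto H[X]$ is holomorphic from the set $\{X\in C^{\sigma+\beta}:\|X-\id\|_1<\delta_0\}$ into $C^\beta(\Sigma)$, and it is bounded on bounded subsets. Consequently, on $\{u\in C^{\sigma+\beta}:\|u\|_1<\delta_1\}$ the same is true of $F$ with values in $C^\beta$, of $\nu_u$ and $w_u$ with values in $C^{s+\beta}$, and of $\mu$.
\end{lemma}

\begin{proof}
Let $X$ range over a bounded subset, so that $N_X$ is bounded in $C^{s+\beta}$. Let $\varphi(x,y)$ be the numerator in \eqref{HX}. By \eqref{orth},
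\[
|\nabla_x\varphi(x,y)|=\big|\nabla X(x)^T\big(N_X(y)-N_X(x)\big)\big|\le C|x-y|^{s+\beta}.
\]
Since $\varphi(y,y)=0$, it follows that $|\varphi(x,y)|\le C|x-y|^{\sigma+\beta}$. By \eqref{chord}, the integrand $I$ in \eqref{HX} thus satisfies
\[
|I(x,y)|\le C|x-y|^{\beta-n},\qquad|\nabla_xI(x,y)|\le C|x-y|^{\beta-n-1}.
\]
So $H[X]$ is bounded. If $l=|x-x'|$ is small, we split the integral at $|y-x|=4l$ and obtain
\[
|H[X](x)-H[X](x')|\le C\int_0^{5l}r^{\beta-1}\,dr+Cl\int_{4l}^\infty r^{\beta-2}\,dr\le Cl^\beta .
\]
Along complex lines the integrand is holomorphic and has an integrable majorant, so $H$ is holomorphic by Section \ref{sec holo}. Finally, $\nu_u$, $w_u$ and $\la N\ra$ are holomorphic functions of $(u,\nabla u)$ with Lipschitz dependence on $x$, which gives the remaining claims.
\end{proof}

Let $A=DF(0)$. By Lemma \ref{holo}, this real operator is bounded from $C^{\sigma+\beta}$ to $C^\beta$ for every $\beta\in(0,1-s)$. We need only pointwise information about it.

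\begin{lemma}\label{linear}
Let $0<\beta<1-s$ and $x\in\Sigma$.
\begin{itemize}
\item[(a)] If a real $v\in C^{\sigma+\beta}(\Sigma)$ attains its maximum at $x$, then $Av(x)\le C|v(x)|$.
\item[(b)] If $U\in C_b^2(\R^{n+1})$, then $|A(U|_\Sigma)(x)-L_xU|\le C\|U\|_{C^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $v$ is real, $v(x)=0$ and $\nabla v(x)=0$. Then $\pa E[\tau v]$ passes through $x$ with normal $\nu(x)$, and \eqref{def H} gives
\[
F(\tau v)(x)-F(0)(x)=\frac{2}{\eta\cdot\nu(x)}\int_\Sigma\int_0^{\tau v(y)}\frac{J(y,r)}{|y+r\eta(y)-x|^{n+\sigma}}\,dr\,dy .
\]
We have $|v(y)|\le C|y-x|^{\sigma+\beta}$ and $|y-x|\le C|y+r\eta(y)-x|$. So we may divide by $\tau$ and let $\tau\to0$ by dominated convergence. For a general $v$ we apply this to $v-\ell$, where $\ell(y)=v(x)+\nabla v(x)\cdot(y-x)$, and find
\begin{equation}\label{A}
Av(x)=A\ell(x)+2\int_\Sigma\frac{v(y)-\ell(y)}{|y-x|^{n+\sigma}}\,\frac{\eta\cdot\nu(y)}{\eta\cdot\nu(x)}\,dy .
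\end{equation}
Here $|A\ell(x)|\le C\|\ell\|_{\sigma+\beta}\le C(|v(x)|+|\nabla v(x)|)$. Claim (a) follows at once.

For (b) let $v=U|_\Sigma$. Near $x$ the surface is a graph $y=x+z+O(|z|^2)$ over a ball of fixed radius in $T_x\Sigma$. The remaining parts of the integrals in \eqref{A} and in $L_xU$ are $O(\|U\|_{C^1})$. On the graph,
\begin{align*}
v(y)-\ell(y)&=U(x+z)-U(x)-DU(x)z+O\big(\|U\|_{C^1}|z|^2\big),\\
\frac{\eta\cdot\nu(y)}{\eta\cdot\nu(x)}\,\frac{dy}{|y-x|^{n+\sigma}}&=\big(1+O(|z|)\big)\frac{dz}{|z|^{n+\sigma}} .
\end{align*}
The error terms contribute $O(\|U\|_{C^1}|z|^{2-n-\sigma})$, which is integrable. Symmetrizing the main term in $z$ gives the integrand of $L_xU$.
\end{proof}

In the Appendix we deduce the Schauder estimate from these properties of $A$. Solutions are always understood to have a continuous time derivative.

\begin{theorem}\label{schauder}
Let $0<\beta<1-s$. If $T$ is small, then for each $f\in\B^\beta_T$ the problem
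\[
\pa_tv=Av+f,\qquad v(0)=0,
\]
has a unique solution $v=Rf$ in $\B^{\sigma+\beta}_T$, and $\|Rf\|_{\sigma+\beta,T}\le C\|f\|_{\beta,T}$.
\end{theorem}

\section{Proof of the Main Theorem}

The Main Theorem is contained in the following statement.

\begin{theorem}\label{main num}
Let $0<\alpha<1-s$. For every small $\delta>0$ there are $\eps,T\in(0,1)$ such that, if $u_0$ is real with $\|u_0\|_{\sigma+\alpha}\le\eps$ and $\kappa\in\{0,1\}$, then \eqref{flow} has a unique classical solution on $(0,T]$ starting from $E=E[u_0]$. It has the form $E_t=E[u(t)]$ with $\|u\|_{\sigma+\alpha,T}\le\delta$. For $t>0$ it is real analytic in space and time, and its height function \eqref{height} satisfies
\[
\|h(\cdot,t)\|_{C^k(\pa G)}\le C_k\,t^{1-k}\qquad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1:} (\emph{Existence, with complex parameters.})

Fix $\alpha'$ with $\alpha<\alpha'<\min\{1-s,\,s+\alpha\}$. For $f\in\B_T^{\alpha'}$, Theorem \ref{schauder} bounds $Rf$ in $\B_T^{\sigma+\alpha'}$, and the equation for $Rf$ then gives $\|Rf\|_{0,T}\le CT\|f\|_{\alpha',T}$. By interpolation there is $\theta>0$ with
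\begin{equation}\label{gain}
\|Rf\|_{\sigma+\alpha,T}\le CT^\theta\|f\|_{\alpha',T}.
\end{equation}

Let $a\in\C^{n+1}$, $\lambda\in\C$ and $u\in\B_T^{\sigma+\alpha}$ satisfy $|a|<1$, $|\lambda-1|<\delta$ and $\|u\|_{\sigma+\alpha,T}<\delta$. We write \eqref{eq} as $\pa_tu=Au+Q(u)+Z(u)$, where
\[
Q(u)=\lambda\big(F(u)-F(0)\big)-Au,\qquad Z(u)=\lambda F(0)+w_u\big(\lambda\kappa\,\mu(u)+a\cdot\nu_u\big).
\]
These functions are continuous in $(x,t)$, by Lemma \ref{holo} with $\beta<\alpha$. The same lemma with $\beta=\alpha$ and Cauchy's inequalities give $\|Q(u)\|_{\alpha,T}\le C\delta^2$. Also $\|Z(u)\|_{\alpha',T}\le C$, because $F(0)\in C^{\alpha'}$ and $w_u,\nu_u$ are bounded in $C^{s+\alpha}$. Here $C$ does not depend on $\delta$.

By Theorem \ref{schauder}, $u$ solves \eqref{eq} with $u(0)=u_0$ exactly when it is a fixed point of
\[
\mathcal T(u)=u_0+R\big(Au_0+Q(u)+Z(u)\big).
\]
This map is holomorphic in $(u,a,\lambda)$ by Section \ref{sec holo}. Choosing first $\delta$, and then $\eps$ and $T$, small, we obtain from \eqref{gain} that
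\[
\|\mathcal T(u)\|_{\sigma+\alpha,T}\le C(\eps+\delta^2+T^\theta)\le\delta/4 .
\]
Cauchy's inequality now gives $\|D_u\mathcal T\|\le\frac{\delta/4}{\delta/2}=\frac12$ on the closed ball of radius $\delta/2$. So $\mathcal T$ has a fixed point $u_{a,\lambda}$ of norm at most $\delta/4$, and no other fixed point of norm less than $\delta$. The same uniqueness holds on every shorter time interval.

The iterates $\mathcal T^j(0)$ converge uniformly in $(a,\lambda)$. Hence $(a,\lambda)\mapsto u_{a,\lambda}\in\B_T^{\sigma+\alpha}$ is holomorphic, and it is real for real parameters. By \eqref{eq},
\begin{equation}\label{speed}
|u_{a,\lambda}(x,t)-u_0(x)|\le Ct .
\end{equation}
We put $u=u_{0,1}$ and $E_t=E[u(t)]$. These sets satisfy \eqref{flow} by Proposition \ref{prop eq}. From now on constants may depend on $\delta$.

\medskip
\textbf{Step 2:} (\emph{Analyticity.})

For real $(a,\lambda)$ close to $(0,1)$ we claim that
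\begin{equation}\label{symmetry}
E[u_{a,\lambda}(t)]=E_{\lambda t}+ta\qquad\text{for }0\le t\le\min\{T,T/\lambda\}.
\end{equation}
Indeed, Lemma \ref{regraph} with $Y=X_{u(\lambda t)}+ta$ shows that $E_{\lambda t}+ta=E[v(t)]$, where $v(0)=u_0$ and $\|v(t)\|_{\sigma+\alpha}\le\delta/2$. The formula for $v$ shows that it is $C^1$ in $(x,t)$. By Proposition \ref{prop eq} it solves \eqref{eq}, so $v=u_{a,\lambda}$ by Step 1.

Fix $x\in\Sigma$ and $t_0\in(0,T)$. For small $z\perp\eta(x)$ and $t$ near $t_0$ we define
\[
\psi(z,t)=u_{-z/t_0,\;t/t_0}(x,t_0).
\]
Then \eqref{symmetry} at time $t_0$ says that
\[
x+z+\psi(z,t)\,\eta(x)\in\pa E_t .
\]
The set $\bigcup_t\pa E_t\times\{t\}$ is a $C^1$ hypersurface, and it is transversal to $(\eta(x),0)$ at $(X_{u(t_0)}(x),t_0)$. Near this point it therefore coincides with the graph of $\psi$. By Step 1, $\psi$ is holomorphic for $|z|<t_0$ and $|t-t_0|<\delta t_0$. Thus the flow is real analytic for $0<t<T$. We halve $T$ so as to include the final time.

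By \eqref{speed} and Cauchy's inequalities, $|D^k\psi(0,t_0)|\le C_kt_0^{1-k}$ for $k\ge1$. The implicit function theorem and the chain rule show that $h$ is smooth on $\pa G\times(0,T]$ and obeys the stated bounds. Now take $\chi\in C_c^\infty(-4\rho,4\rho)$ with $\chi(0)=1$ and $|\chi'|\le1/(3\rho)$. Since $|h|<2\rho$, the map
\[
\Psi\big(y+r\nu_G(y),t\big)=y+\big(r+\chi(r)h(y,t)\big)\nu_G(y),
\]
extended by the identity, shows that $(E_t)$ is a classical solution starting from $E$.

\medskip
\textbf{Step 3:} (\emph{Uniqueness.})

We use the parallel sets of $E_t$ as barriers. Write $X_t=X_{u(t)}$, $\nu_t=\nu_{u(t)}$ and $w_t=w_{u(t)}$. By \eqref{symmetry}, the point $x+u_{a,1}(x,t)\eta(x)-ta$ stays on $\pa E_t$ as $a$ varies. Differentiating at $a=0$ and taking the normal component gives
\[
D_au_{a,1}(t)\big|_{a=0}=t\,w_t\nu_t .
\]
So $\|w_t\nu_t\|_{\sigma+\alpha}\le C/t$ by Cauchy's inequality, while $\|w_t\nu_t\|_{s+\alpha}\le C$. We interpolate, and then normalize the vector $w_t\nu_t$, which has length at least one. This yields
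\begin{equation}\label{normal}
\|\nu_t\|_{\sigma+\alpha/2}\le Ct^{\alpha/2-1}.
\end{equation}

Let $E_t^r$ be the set where the signed distance from $\pa E_t$, negative in $E_t$, is less than $r$. By \eqref{normal}, $E_t$ satisfies a two-sided ball condition of radius $t^{1-\alpha/2}/C$. By \eqref{normal} and Lemma \ref{holo} with $\beta=\alpha/2$, the holomorphic map $r\mapsto H[X_t+r\nu_t]$ is bounded on a disc of comparable radius. Put $\Lambda(t)=C_1t^{\alpha/2-1}$ with $C_1$ large. Then for real $|r|\le1/\Lambda(t)$ the boundary of $E^r_t$ is smooth, it is parametrized by $X_t+r\nu_t$, and
\begin{equation}\label{parallel}
\big|H[X_t+r\nu_t]-H[X_t]\big|\le\Lambda(t)\,|r| .
\end{equation}

Let $(E_t')$ be any classical solution starting from $E$, and let $\tau>0$ be small. By \eqref{speed} we have $E_\tau^{-C_2\tau}\Subset E\Subset E_\tau^{C_2\tau}$, with $C_2$ independent of $\tau$. The same inclusions hold for $E'_{\tau'}$ in place of $E$, for some $\tau'\in(0,\tau)$. For $t\ge\tau$ we set $\tilde E_t=E'_{t-\tau+\tau'}$ and
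\[
m(t)=\kappa\int_\tau^t\big(\bar H^s_{\tilde E_r}-\bar H^s_{E_r}\big)\,dr,\qquad
b(t)=C_2\tau\exp\Big(3\int_\tau^t\Lambda(r)\,dr\Big).
\]
As $\Lambda$ is integrable, $b\le C\tau$. Hence $2b\Lambda\le C\tau^{\alpha/2}<1$ for small $\tau$. We claim that
\begin{equation}\label{trap}
E_t^{m(t)-b(t)}\Subset\tilde E_t\Subset E_t^{m(t)+b(t)}\qquad\text{for }t\ge\tau .
\end{equation}
This is true at $t=\tau$. As long as it holds we have $|m|\le b$. For $\kappa=0$ this is trivial, and for $\kappa=1$ the equality $|\tilde E_t|=|E_t|$ forces $m-b\le0\le m+b$. So \eqref{parallel} applies to both barriers, up to and including a first time $t$ at which \eqref{trap} fails.

Suppose that at this time $\pa\tilde E_t$ touches the outer barrier at $z=X_t(x)+(m+b)\nu_t(x)$. There the normal velocity of $\tilde E_t$ is at least that of the barrier, that is,
\[
-H^s_{\tilde E_t}(z)+\kappa\bar H^s_{\tilde E_t}\ge-H[X_t](x)+\kappa\bar H^s_{E_t}+m'+b' .
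\]
The averages cancel against $m'$. By \eqref{def H}, the inclusion $\tilde E_t\subset E_t^{m+b}$ implies that $H^s_{\tilde E_t}(z)\ge H[X_t+(m+b)\nu_t](x)$. Hence \eqref{parallel} gives $b'\le2\Lambda b$, which contradicts $b'=3\Lambda b>0$. Contact with the inner barrier is excluded in the same way.

This proves \eqref{trap}, and so $E_t^{-C\tau}\subset E'_{t-\tau+\tau'}\subset E_t^{C\tau}$. Letting $\tau\to0$ gives $E_t'=E_t$.
\end{proof}

\appendix
\section{The Schauder estimate}

\begin{proof}[Proof of Theorem \ref{schauder}]
For uniqueness, let $\pa_tv=Av$ and $v(0)=0$, where we may take $v$ real. If $M$ exceeds the constant in Lemma \ref{linear}(a), then neither of the functions $\pm e^{-Mt}v$ can have a positive maximum. So $v=0$.

For existence, let $\pi$ be the nearest point projection onto $\Sigma$. Since $\Sigma$ is $C^{1,1}$, it is Lipschitz on a tubular neighbourhood, and $\pi(x+z)=x+z'+O(|z|^2)$ for $x\in\Sigma$, with $z'$ as in \eqref{tangential}. Fix a smooth cut-off $\chi$, supported in this neighbourhood and equal to one near $\Sigma$. For $f\in C^\beta(\Sigma)$ let $\tilde f=\chi\,(f\circ\pi)$. With $\gamma=\min\{2\beta,\beta+s\}\in(\beta,1)$ we then have
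\begin{equation}\label{extension}
\|\tilde f\|_{C^\beta(\R^{n+1})}\le C\|f\|_\beta,\qquad|\tilde f(x+z)-\tilde f(x+z')|\le C\|f\|_\beta|z|^\gamma .
\end{equation}
For $0<t\le1$ we define the parametrix and its error by
\[
S_tf=(P_t\tilde f)|_\Sigma,\qquad K_tf=\pa_tS_tf-AS_tf .
\]
By Lemma \ref{linear}(b), and then by \eqref{tangential}, \eqref{extension} and \eqref{smoothing},
\[
|K_tf(x)|\le|\pa_tP_t\tilde f(x)-L_xP_t\tilde f|+C\|P_t\tilde f\|_{C^1}\le Ct^{\frac\gamma\sigma-1}\|f\|_\beta .
\]
Here we used $\frac{\beta-1}\sigma=\frac{\beta+s}\sigma-1\ge\frac\gamma\sigma-1$. On the other hand, fix $\beta'\in(\beta,1-s)$. The boundedness of $A$, \eqref{smoothing} and interpolation give
\[
\|K_tf\|_{\beta'}\le\|\pa_tS_tf\|_{\beta'}+C\|S_tf\|_{\sigma+\beta'}\le Ct^{\frac{\beta-\beta'}\sigma-1}\|f\|_\beta .
\]
Interpolating between the last two bounds, we arrive at
\begin{equation}\label{error}
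\|K_tf\|_\beta\le Ct^{\omega-1}\|f\|_\beta,\qquad\omega=\Big(1-\frac\beta{\beta'}\Big)\frac{\gamma-\beta}\sigma>0 .
\end{equation}

Now let $f\in\B_T^\beta$ and set
\[
R_0f(t)=\int_0^tS_\tau f(t-\tau)\,d\tau,\qquad Kf(t)=\int_0^tK_\tau f(t-\tau)\,d\tau .
\]
Both functions are continuous in $(x,t)$ by dominated convergence, and $\|Kf\|_{\beta,T}\le CT^\omega\|f\|_{\beta,T}$ by \eqref{error}. The function $R_0f(t)$ is the restriction to $\Sigma$ of $W=\int_0^tP_\tau\tilde f(t-\tau)\,d\tau$. By \eqref{smoothing}, $\|W\|_{C^1}\le C\|f\|_{\beta,T}$, and for $|y-z|=l$ we have
\[
|DW(y)-DW(z)|\le C\|f\|_{\beta,T}\int_0^\infty\min\Big\{\tau^{\frac{\beta-1}\sigma},\ l\,\tau^{\frac{\beta-2}\sigma}\Big\}\,d\tau=C\,l^{s+\beta}\|f\|_{\beta,T}.
\]
The integral converges because $0<s+\beta<1$. Thus $\|R_0f\|_{\sigma+\beta,T}\le C\|f\|_{\beta,T}$.

Finally, $S_0$ is the identity. By \eqref{smoothing}, the norms $\|\pa_\tau S_\tau f(t-\tau')\|_0$ and $\|S_\tau f(t-\tau')\|_{\sigma+\beta/2}$ have a majorant that is integrable in $\tau$ and independent of the time $t-\tau'$. Writing $R_0f(t)=\int_0^tS_{t-\tau}f(\tau)\,d\tau$, we may therefore differentiate in $t$ and apply $A$ under the integral sign. The result is
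\[
(\pa_t-A)R_0f=f+Kf .
\]
For small $T$ the operator $K$ has norm at most $\frac12$ on $\B^\beta_T$, and $R=R_0(I+K)^{-1}$ is the required solution operator.
\end{proof}

\end{document}
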